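\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}
\newcommand{\cmt}[1]{\medskip\noindent\textit{#1}}

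\begin{document}

\title[A blowup criterion for Keller-Segel-Navier-Stokes]{A virial criterion for blowup of the Keller-Segel-Navier-Stokes system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou showed that the $3D$ Keller-Segel-Navier-Stokes system with buoyancy blows up for a specially chosen density near a self-similar profile. We prove that every sufficiently concentrated density blows up. The result holds in $\RR^3$ and in every smooth bounded domain, for any initial velocity, any bounded background density and any mass, without assumptions on shape or symmetry. It suffices that a mass $m\ge Ka$ be concentrated at a small length scale $a$, where $K$ is any number larger than $20\pi$, the constant given by the virial identity without fluid. The proof uses a virial weight that adapts to the solution through a one-dimensional obstacle problem, together with a logarithmic estimate that does not involve the flow. We also determine the leading term of the velocity in the self-similar regime.
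\end{abstract}

\maketitle

\section{Introduction}

Cells that move towards a chemical of their own making can aggregate into a singularity. The basic model of this effect is the Keller-Segel equation
\begin{equation}\label{KS}\tag{KS}
\pa_t\rho=\Delta\rho-\na\cdot(\rho\na c),\qquad -\Delta c=\rho,
\end{equation}
for the cell density $\rho$ and the chemical concentration $c$. When the cells live in a viscous fluid, they are carried by it and drive it through their weight. This leads to
\begin{equation}\label{KSNS}\tag{KS-NS}
\begin{cases}
\pa_t\rho+u\cdot\na\rho=\Delta\rho-\na\cdot(\rho\na c),\qquad c=\calG\rho,\\
\pa_tu+u\cdot\na u=\Delta u-\na P+\rho\na\Phi,\qquad \na\cdot u=0,
\end{cases}
\end{equation}
in a domain $\Omega\subset\RR^3$. The field $\na\Phi$ is smooth and bounded with all its derivatives, and ordinary buoyancy is $\Phi=-x_3$. We treat two settings together.
\begin{itemize}
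\item $\Omega=\RR^3$, and $\calG\rho$ is the Newtonian potential of $\rho$.
\item $\Omega$ is a smooth bounded domain, $\pa_\nu\rho=\pa_\nu c=0$ and $u=0$ on $\pa\Omega$, and $c=\calG\rho$ solves either $-\Delta c+c=\rho$ or $-\Delta c=\rho-|\Omega|^{-1}\int\rho$.
\end{itemize}

\subsection{Background}

\subsubsection{Blowup criteria without fluid}
A solution of \eqref{KS} in $\RR^3$ with mass $m$ obeys the virial identity
\begin{equation}\label{virial}
\frac{d}{dt}\int|x|^2\rho=6m-\|\na c\|_{2}^2 .
\end{equation}
It forces blowup when the second moment is small compared with $m^3$; see Biler \cite{Bi} and Corrias, Perthame and Zaag \cite{CPZ}, and Biler and Karch \cite{BK} for moments of lower order. Localized criteria are known in two dimensions \cite{Na01,BCKZ}. In three dimensions they are known for radial solutions \cite{Na95,BZ}.

\subsubsection{Singularity formation}
Equation \eqref{KS} has the self-similar solution \cite{BCKSV}
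\[
\frac1{T-t}Q\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad Q(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2}.
\]
Its radial stability was proved by Glogi\'c and Sch\"orkhuber \cite{GS}, and its nonradial stability by Li and Zhou \cite{LZ2}. Other profiles are stable with finite codimension; see Collot and Zhang \cite{CZ} and Li, Sun and Zhang \cite{LSZ}. Quite different singularities also occur, such as collapse onto a circle \cite{HNS,BDPM}.

\subsubsection{The effect of a fluid}
Mixing can prevent blowup \cite{KX}, and so can buoyancy in some models \cite{HKY,HK}. In two dimensions, global existence in the classical mass ranges has recently been extended to Navier-Stokes coupling \cite{WWZ,DWZ}. In the other direction, Winkler \cite{Wi} proved blowup in planar domains in the presence of a prescribed flow.

The closest earlier result is that of Li and Zhou \cite{LZ1}. For $\Omega=\RR^3$, $\Phi=-x_3$ and each smooth $u_0$, they found a nonnegative $\rho_0\in C_0^\infty$ for which \eqref{KSNS} blows up with profile $Q$. They note in \cite{LZ2} that their stability analysis of $Q$ also applies to this system. We know of no blowup result for \eqref{KSNS} away from self-similar profiles, and of none in a bounded domain. As pointed out in \cite{LZ1}, the fluid breaks the structure on which the usual moment arguments rest.

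\subsection{Main result}

Let $A$ be the Stokes operator. We call $(\rho_0,u_0)$ \emph{admissible} if $0\le\rho_0\in L^1\cap H^2(\Omega)$ and $u_0\in D(A)$; that is, $u_0\in H^2$ is divergence free and vanishes on $\pa\Omega$. Such data generate a unique solution on a maximal interval $[0,T^*)$, see Appendix \ref{appA}. We write $\bar u$ for the strong solution of the unforced Navier-Stokes equations with datum $u_0$.

\begin{theorem}[Blowup of all concentrated densities]\label{main}
Let $K>20\pi$ and $M\ge1$. There is $a_*=a_*(\Omega,K,M)>0$ with the following property. Let $(\rho_0,u_0)$ be admissible, and let $\rho_0=f_0+g_0$ with measurable $f_0,g_0\ge0$. Suppose that
\begin{equation}\label{H1}
\|\rho_0\|_{1}+\|g_0\|_{\infty}+\|u_0\|_{H^2}+\|\na\Phi\|_\infty\le M,\qquad B(x_0,1/M)\subset\Omega,
\end{equation}
and that
\begin{equation}\label{H2}
\int f_0=m,\qquad\int\min\{|x-x_0|^2,1\}f_0\le\frac35ma^2,\qquad 0<a\le\min\Big\{a_*,\frac mK\Big\}.
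\end{equation}
Then the solution of \eqref{KSNS} blows up at a time
\begin{equation}\label{time}
T^*\le\frac{7a^3}{m-20\pi a}.
\end{equation}
Moreover, the density becomes unbounded, while the velocity stays close to $\bar u$ in a scale-invariant norm:
\begin{equation}\label{nature}
\|\rho(t)\|_\infty\ge\frac1{T^*-t},\qquad\|u(t)-\bar u(t)\|_{L^{3,\infty}}\le a^{1/30},\qquad 0\le t<T^*.
\end{equation}
\end{theorem}

The factor $3/5$ makes $a$ the radius of the uniform ball with the same mass and second moment. The following special case is easier to read.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For each $M\ge1$ there is $r_*>0$ such that the following holds. If $(\rho_0,u_0)$ is admissible, $B(x_0,1/M)\subset\Omega$, $0<r\le r_*$, and
\[
\int_{B(x_0,r)}\rho_0\ge100\,r,\qquad\|\rho_0\|_1+\sup_{|x-x_0|\ge r}\rho_0+\|u_0\|_{H^2}+\|\na\Phi\|_\infty\le M,
\]
then the density blows up before time $r^2$.
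\item For each $t_0>0$, the admissible data whose density blows up before time $t_0$ contain a set that is open in $(L^1\cap L^\infty)\times H^2$ and dense in $L^p\times H^2$ for every $1\le p<3/2$. Both topologies are taken relative to the admissible data.
\end{enumerate}
\end{corollary}

No single profile can be expected in this generality. Near $Q$, the description in \cite{LZ1} can be sharpened as follows.

\begin{theorem}[The self-similar regime]\label{thmSS}
Let $\Omega=\RR^3$, $\Phi=-x_3$, and let $k\ge2$ be an integer. There are $\delta,\beta>0$ such that the following holds. Let $\rho_0=\mu_0^{-2}(Q+\ep_0)(\cdot/\mu_0)$ with $\mu_0>0$, let $u_0\in H^k$ be divergence free, and suppose that
\[
\mu_0+\|\ep_0\|_{H^k}+\|\mu_0u_0(\mu_0\,\cdot)\|_{\dot H^1\cap\dot H^k}\le\delta .
\]
Then there are $T>0$ and $x_*\in\RR^3$ such that, on $[0,T)\times\RR^3$,
\begin{gather}
\rho(t,x)=\frac1{T-t}(Q+\ep)\Big(t,\frac{x-x_*}{\sqrt{T-t}}\Big),\qquad\|\ep(t)\|_{H^k}\le\Big(\frac{T-t}{T}\Big)^\beta,\label{SSrho}\\
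u(t,x)=-\frac83J_0\,\log_+\Big(\frac1{|x-x_*|+\sqrt{T-t}}\Big)e_3+O(1),\qquad J_0=\int_0^\infty e^{-s-s^2/2}\,ds.\label{SSu}
\end{gather}
\end{theorem}

\noindent\textit{Comments on the main results.}

\cmt{1. Comparison with \cite{LZ1}.}
There, one density is selected near a fixed profile for each $u_0$. In Theorem \ref{main} the shape of $f_0$ is arbitrary and none of its $L^p$ norms with $p>1$ enters the hypotheses. Its mass and location can be prescribed, a bounded background is allowed, and the domain may be bounded. Steep truncations of $Q$ at a large radius have $m/a$ close to $48\pi/\sqrt5>20\pi$, so after rescaling they satisfy \eqref{H2}.

Taking $\Phi=0$ and $u_0=0$ gives a nonradial blowup criterion for the Neumann problem without fluid in an arbitrary smooth bounded $3D$ domain. To our knowledge this is also new.

\cmt{2. Sharpness.}
If the mass is $m$ and the second moment is $\frac35ma^2$, then $\|\na c\|_2^2\ge3m^2/(10\pi a)$, with equality for the uniform ball (see Section \ref{secend}). Hence $m>20\pi a$ is exactly the condition, in terms of these two quantities, under which the right side of \eqref{virial} must be negative. At small scales the fluid does not change this constant.

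The order $m\gtrsim a$ is necessary. Indeed, a nearly uniform ball has $\|\rho_0\|_{3/2}\simeq m/a$. In $\RR^3$ a small $L^{3/2}$ norm keeps the density bounded, by the $L^p$ estimates of \cite{CPZ}, from which the transport term drops out. For the same data \eqref{nature} gives $T^*\ge1/\|\rho_0\|_\infty\simeq a^3/m$, so \eqref{time} has the right order.

\cmt{3. Strategy.}
The energy inequality bounds the flow by the quantity $E=\|\na c\|_2^2$ that drives the collapse. In the evolution of $\int\varphi\rho$, the fluid therefore contributes about $\|\na\varphi\|_\infty E$, and this can be absorbed if $\na\varphi$ is small. But such a weight cannot be uniformly convex everywhere. Where it is not, the aggregation term is degenerate or has the wrong sign. In two dimensions this term is bounded by the square of the mass, but in three dimensions it is not.

We resolve this in two steps. First, consider the points outside the core around which some small ball of radius $r$ carries mass larger than $\theta r$. They project onto short subsets of the coordinate axes. We build a weight with small gradient that is convex at all these points. The weight depends on the solution, but it is a supergradient of a concave functional, so no time derivative of it appears. Second, the remaining points contribute at most $C\theta\int\rho\log(1+\rho/\ell)$ to $E$, for a suitable level $\ell$ and up to lower order terms. We show that the time integral of this entropy is controlled by that of $E$, whatever the flow is.

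\cmt{4. Borrowed tools.}
The obstacle problem in Lemma \ref{lem1D} is one-dimensional partial balayage \cite{GuS}. Lemma \ref{lemgood} uses the pointwise inequalities of Hedberg and Adams \cite{He,Ad}, and the test function in Lemma \ref{lemlog} goes back to Nash \cite{Nash}. Section \ref{secdens} uses the interaction Morawetz weight of \cite{CKSTT} and the weak-$L^3$ method of Meyer and Yamazaki \cite{Me,Ya}.

\cmt{5. On Theorem \ref{thmSS}.}
This is a complement, and Theorem \ref{main} does not depend on it. The stability statement \eqref{SSrho} rests on the spectral theorem of \cite{LZ2} and was anticipated in a remark there, so we claim no novelty for it. The law \eqref{SSu} gives $\|u(t)\|_\infty=\frac43J_0|\log(T-t)|+O(1)$, where \cite{LZ1} has upper and lower bounds of this order.

\cmt{6. What remains open.}
We do not know whether the bound on $\rho_0$ outside the ball can be removed from Corollary \ref{cor}(1). This would give a purely Morrey-type criterion. We also do not claim that $20\pi$ is the true threshold.

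\subsection{Structure of the paper}
Section \ref{secweight} constructs the weight. Section \ref{secboot} proves \eqref{time}, and Section \ref{secdens} proves \eqref{nature} and Corollary \ref{cor}. Section \ref{secSS} proves \eqref{SSrho}. Appendix \ref{appA} collects standard local theory, and Appendix \ref{appB} proves \eqref{SSu}.

\subsection{Notations}
We translate so that $x_0=0$, and write $B_r=B(0,r)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Densities are extended by zero outside $\Omega$. The Leray projection is $\PP$, and
\[
S(\xi)=\xi\otimes\xi-\tfrac12|\xi|^2\,\Id,\qquad R=a^{3/5},\qquad r_1=a^{4/5}.
\]
In Sections \ref{secweight}--\ref{secdens}, the constants $C$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $\Omega,K,M$. Constants $C_\theta$ may also depend on a parameter $\theta\in(0,1/2)$. The symbol $o(1)$ denotes a quantity that tends to zero as $a\to0$, uniformly in the data, with $\Omega,K,M,\theta$ fixed.

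\section{Construction of the virial weight}\label{secweight}

\subsection{Elliptic estimates}
For $0\le h\in L^1\cap L^\infty$, put $c_h=\calG h$ and $q_h=h+\Delta c_h$. In the three cases considered, $q_h$ equals $0$, $c_h$, or the mean of $h$. Thus
\begin{equation}\label{ell}
q_h\ge0,\qquad\|q_h\|_2\le C\|h\|_1,\qquad|\na c_h(x)|\le C\int\frac{h(y)}{|x-y|^2}\,dy.
\end{equation}
In a bounded domain, the second bound follows by duality from $H^2\subset L^\infty$. The third is the classical gradient bound for the Neumann function (see for instance \cite{DRW}). For $\psi\in H^1(\Omega)$, or $\psi\in\dot H^1$ if $\Omega=\RR^3$, we have
\begin{equation}\label{dual}
\int h\psi=\int\na c_h\cdot\na\psi+\int q_h\psi .
\end{equation}
Let $\varphi\in W^{2,\infty}(\Omega)$ satisfy $\pa_\nu\varphi=0$. Taking $\psi=\na c_h\cdot\na\varphi$ and integrating by parts once more gives
\begin{equation}\label{stress}
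\int h\,\na c_h\cdot\na\varphi=\int D^2\varphi:S(\na c_h)+\int q_h\na c_h\cdot\na\varphi .
\end{equation}
Note that $\Id:S(\xi)=-\frac12|\xi|^2$.

For a density $f$, define the set of points at which it is dilute:
\[
\Gamma(f)=\Big\{x\in\Omega:\ \int_{B(x,r)}f\le\theta r\ \text{ for all }0<r\le r_1\Big\}.
\]

\begin{lemma}[Energy on the dilute set]\label{lemgood}
For $0\le f\in L^1\cap L^\infty$ and $\ell>0$,
\[
\int_{\Gamma(f)}|\na c_f|^2\le C\Big(\theta\int f\log\Big(1+\frac f\ell\Big)+\ell^{1/3}\|f\|_1^{5/3}+\frac{\|f\|_1^2}{r_1}\Big).
\]
\end{lemma}

\begin{proof}
Split the integral in \eqref{ell} as $P_1+P_2$, according to whether $|x-y|\le r_1$ or not. Young's inequality gives $\|P_2\|_2^2\le C\|f\|_1^2/r_1$. Let $f^*$ be the Hardy-Littlewood maximal function. On $\Gamma(f)$, a dyadic decomposition yields
\[
P_1\le C\sum_{r=2^{-j}r_1,\ j\ge0}\min\Big\{rf^*,\frac\theta r,\frac{\|f\|_1}{r^2}\Big\},\qquad\text{so}\qquad P_1^2\le C\min\big\{\theta f^*,\|f\|_1^{2/3}(f^*)^{4/3}\big\}.
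\]
Integrating the weak-type inequality $|\{f^*>\lambda\}|\le C\lambda^{-1}\int_{\{f>\lambda/2\}}f$, we obtain
\[
\int_{\{f^*\le2\ell\}}(f^*)^{4/3}\le C\ell^{1/3}\|f\|_1,\qquad\int_{\{f^*>2\ell\}}f^*\le C\int_{\{f>\ell\}}f\Big(1+\log\frac f\ell\Big).
\]
The last integral is at most $C\int f\log(1+f/\ell)$, and the lemma follows.
\end{proof}

\subsection{A one-dimensional functional}

\begin{lemma}\label{lem1D}
Let $\kappa>0$. To each $0\le n\in L^1(\RR)$, with mass $\sigma=\int n$, one can assign a number $V(n)$ and a function $\psi_n\in C^{1,1}(\RR)$, even if $n$ is even, such that:
\begin{enumerate}
\item[(a)] $0\le V(n)\le\sigma^3/\kappa^2$, and $V(\tilde n)\ge V(n)+\int\psi_n(\tilde n-n)$ for all $0\le\tilde n\in L^1(\RR)$;
\item[(b)] $0\le\psi_n\le\sigma^2/\kappa^2$, $|\psi_n'|\le2\sigma/\kappa$, and $|\psi_n''|\le2$;
\item[(c)] $\psi_n''=-1$ near every point $s$ such that $\int_{s-r}^{s+r}n>8\kappa r$ for some $r>0$.
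\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1. The obstacle problem.}
For a bounded open interval $J$, let $G_J$ be the Dirichlet Green's function of $-d^2/ds^2$ on $J$, extended by zero. We allow $J=\emptyset$. For $\lambda>0$, set
\begin{equation}\label{Z}
Z_\lambda(s)=Z_\lambda[n](s)=\sup_J\int G_J(s,s')\big(n(s')-\lambda\big)\,ds'\ge0 .
\end{equation}
Choose $W\in C^1$ with $W''=n$ and $|W'|\le\sigma$, and put $H=W-\lambda s^2/2$. For $s\in J$, the integral in \eqref{Z} is the height of the chord of $H$ over $J$ above $H(s)$. Hence $Z_\lambda=\hat H-H$, where $\hat H$ is the concave envelope of $H$.

Let $O_\lambda=\{Z_\lambda>0\}$. Every maximum point of $H(s)-ps$ lies outside $O_\lambda$, and these points tend to $\pm\infty$ as $p\to\mp\infty$. So the components of $O_\lambda$ are bounded intervals. On each of them $\hat H$ is affine. Outside $O_\lambda$, the concave function $\hat H$ touches $H$ from above, so it is differentiable there with $\hat H'=H'$. Therefore $H'$ takes the same value at both ends of a component $J$, which means that $\int_Jn=\lambda|J|$. In particular $|J|\le\sigma/\lambda$.

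For $s<s'$ outside $O_\lambda$ we have $0\ge\hat H'(s')-\hat H'(s)\ge-\lambda(s'-s)$. This extends to all $s<s'$, because $\hat H'$ is constant on the closure of each component. As $W+Z_\lambda=\hat H+\lambda s^2/2$, we conclude that $W+Z_\lambda\in C^{1,1}$ and
\begin{equation}\label{sat}
0\le(W+Z_\lambda)''\le\lambda\ \text{ a.e.},\qquad(W+Z_\lambda)''=\lambda\ \text{ on }O_\lambda .
\end{equation}

\step{Step 2. Subgradients.}
Let $J(s)$ be the component of $O_\lambda$ containing $s$, or the empty set if $s\notin O_\lambda$. The supremum in \eqref{Z} is attained at $J(s)$. Put $\omega_\lambda(s)=\int G_{J(s)}(s,s')\,ds'$, so that $0\le\omega_\lambda\le\sigma^2/(8\lambda^2)$. Using $J(s)$ as a competitor, we get
\begin{equation}\label{sub}
Z_{\tilde\lambda}[\tilde n](s)\ge Z_\lambda[n](s)+\int G_{J(s)}(s,s')(\tilde n-n)(s')\,ds'-(\tilde\lambda-\lambda)\omega_\lambda(s).
\end{equation}
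With $\tilde n=n$, this says that $-\omega_\lambda(s)$ is a subgradient of the convex function $\lambda\mapsto Z_\lambda(s)$. Hence $Z_\kappa-Z_{2\kappa}=\int_\kappa^{2\kappa}\omega_\lambda\,d\lambda$. With $\tilde\lambda=\lambda$, integration in $s$ and the symmetry of $G_J$ give
\[
\int Z_\lambda[\tilde n]\ge\int Z_\lambda[n]+\int\omega_\lambda(\tilde n-n).
\]
The same symmetry gives $\int Z_\lambda=\int\omega_\lambda(n-\lambda)\le\sigma^3/\lambda^2$.

\step{Step 3. Conclusion.}
Define
\[
V(n)=\frac1\kappa\int_\kappa^{2\kappa}\!\!\int_\RR Z_\lambda\,ds\,d\lambda,\qquad\psi_n=\frac{Z_\kappa-Z_{2\kappa}}\kappa .
\]
Then (a) follows from Step 2. By \eqref{sat}, $-2\le\psi_n''\le1$, and $\psi_n''=-1$ on $O_{2\kappa}\subset O_\kappa$. The function $\psi_n\ge0$ vanishes with its derivative outside $O_\kappa$, whose components have length at most $\sigma/\kappa$. This gives (b).

For (c), take $J=(s-2r,s+2r)$, on which $G_J(s,s')=r-\frac12|s-s'|$. Then
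\[
Z_{2\kappa}(s)\ge\frac r2\int_{s-r}^{s+r}n-4\kappa r^2>0,
\]
so $s\in O_{2\kappa}$.
\end{proof}

\subsection{The weight in $\Omega$}
Fix a smooth nondecreasing function $\phi$ on $[0,\infty)$ such that $\phi(s)=s^2/2$ for $s\le1$, $\phi(s)\le s^2/2$ for all $s$, and $\phi$ is constant for $s\ge2$. Put $\varphi_R(x)=R^2\phi(|x|/R)$. For small $a$ we have $B_{3R}\subset\Omega$ and
\begin{equation}\label{phiR}
\min\{|x|^2,R^2\}\le2\varphi_R\le\min\{|x|^2,1\}.
\end{equation}

\begin{proposition}[Adapted weight]\label{propweight}
Fix $\theta\in(0,1/2)$ and let $a$ be small enough. There is a continuous functional $\calV\ge0$ on the nonnegative functions in $L^1(\Omega)$ with the following property. Put $\calJ(f)=\int\varphi_Rf-\calV(f)$. If
\[
\eta:=\int_{\Omega\setminus B_{R/2}}f\le5Ma^{4/5},
\]
then $\calV(f)\le C_\theta\eta^3$, and there is $\varphi\in W^{2,\infty}(\Omega)$ with $\pa_\nu\varphi=0$ such that:
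\begin{enumerate}
\item[(i)] $\calJ(\tilde f)\le\calJ(f)+\int\varphi(\tilde f-f)$ for all $0\le\tilde f\in L^1(\Omega)$;
\item[(ii)] $\varphi=|x|^2/2$ in $B_{R/2}$, and $\varphi\le\varphi_R$, $|\na\varphi|\le CR$, $|D^2\varphi|\le C$ in $\Omega$;
\item[(iii)] $D^2\varphi(x):S(\xi)\le-(\frac12-C\theta)|\xi|^2$ for a.e.\ $x\in\Omega\setminus\Gamma(f)$ and all $\xi\in\RR^3$.
\end{enumerate}
The constants $C$ do not depend on $\theta$.
\end{proposition}

\begin{proof}
\step{Step 1. Charts.}
We choose a smooth partition of unity $(\chi_\alpha)_{1\le\alpha\le N_\theta}$ on $\overline\Omega$, with $\pa_\nu\chi_\alpha=0$, and coordinates $y^\alpha=(y_1^\alpha,y_2^\alpha,y_3^\alpha)$ on convex open sets $U_\alpha\supset\operatorname{supp}\chi_\alpha$. We require that
\begin{equation}\label{chart}
\Big|\sum_i\na y_i^\alpha\otimes\na y_i^\alpha-\Id\Big|\le\theta\quad\text{in }U_\alpha,
\end{equation}
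and that each $y_i^\alpha$ satisfy $\pa_\nu y_i^\alpha=0$ or $y_i^\alpha=0$ on $\pa\Omega\cap\operatorname{supp}\chi_\alpha$.

If $\Omega=\RR^3$, the single chart $y=x$ will do. Otherwise, let $d$ be the signed distance to $\pa\Omega$ and $\Pi$ the nearest point projection. In a small ball around a boundary point, take $y_3=d$, and let $y_1,y_2$ be the components of $\Pi(x)$ along an orthonormal basis of the tangent plane at that point. Cover $\pa\Omega$ by finitely many such balls and take a subordinate partition of unity $\tilde\chi_\alpha$ on $\pa\Omega$. Put $\chi_\alpha=\gamma(d)\tilde\chi_\alpha(\Pi)$, where $0\le\gamma\le1$ equals $1$ near $0$ and has small support. Complete the family with $1-\gamma(d)$ and the chart $y=x$ on $\RR^3$.

\step{Step 2. Definition.}
Let $0\le\zeta\le1$ be a cutoff at scale $R$, equal to $0$ in $B_{R/2}$ and to $1$ outside $B_R$. Put $\zeta_\alpha=\zeta\chi_\alpha$, so that $|D^j\zeta_\alpha|\le C_\theta R^{-j}$ for $j\le2$. Define even densities $n_{\alpha,i}\in L^1(\RR)$, of mass at most $2\eta$, by
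\[
\int_\RR n_{\alpha,i}\,h=\int_\Omega\zeta_\alpha f\,\big[h(y_i^\alpha)+h(-y_i^\alpha)\big]\qquad\text{for all bounded measurable }h .
\]
Apply Lemma \ref{lem1D} with $\kappa=\theta^2/(32N_\theta)$, and write $\psi_{\alpha,i}=\psi_{n_{\alpha,i}}$. Choose an absolute constant $N$ such that $D^2\varphi_R:S(\xi)\le\frac{N-1}2|\xi|^2$ everywhere, and set
\[
\calV(f)=\frac N2\sum_{\alpha,i}V(n_{\alpha,i}),\qquad\Theta=\sum_{\alpha,i}\zeta_\alpha\,\psi_{\alpha,i}(y_i^\alpha),\qquad\varphi=\varphi_R-N\Theta .
\]
Lemma \ref{lem1D}(a) gives (i) and the bound on $\calV$. Used in both directions, together with (b), it also shows that $\calV$ is locally Lipschitz in $L^1$. Since $\psi_{\alpha,i}$ is even, $\psi_{\alpha,i}'(0)=0$, and therefore $\pa_\nu\varphi=0$.

We have $\eta/R\le5Ma^{1/5}=o(1)$. So Lemma \ref{lem1D}(b) gives $\Theta\ge0$, $|\na\Theta|=o(1)R$, and
\begin{equation}\label{Hess}
D^2\Theta=\sum_\alpha\zeta_\alpha\sum_i\psi_{\alpha,i}''(y_i^\alpha)\,\na y_i^\alpha\otimes\na y_i^\alpha+o(1).
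\end{equation}
By \eqref{chart}, each inner sum has operator norm at most $3$. This proves (ii).

\step{Step 3. Convexity outside $\Gamma(f)$.}
Let $x\notin\Gamma(f)$, and pick $r\le r_1$ with $\int_{B(x,r)}f>\theta r$. Suppose that $\zeta_\alpha(x)\ge\theta/N_\theta$. Since $r_1/R=o(1)$, we have $\zeta_\alpha\ge\theta/(2N_\theta)$ on $B(x,r)\cap\Omega$. In particular this set lies in $U_\alpha$, where $y_i^\alpha$ is $2$-Lipschitz. With $s=y_i^\alpha(x)$ we obtain
\[
\int_{s-2r}^{s+2r}n_{\alpha,i}>\frac{\theta^2r}{2N_\theta}=8\kappa\cdot2r .
\]
Hence $\psi''_{\alpha,i}(y_i^\alpha(x))=-1$ for $i=1,2,3$. The remaining indices $\alpha$ have total weight at most $\theta$. Thus \eqref{chart} and \eqref{Hess} give
\[
D^2\varphi=D^2\varphi_R+N\zeta\,\Id+O(\theta)\quad\text{a.e.\ in }\Omega\setminus\Gamma(f).
\]
In $B_R$ we have $D^2\varphi_R=\Id$ and $\zeta\ge0$. Outside $B_R$ we have $\zeta=1$, and we use the choice of $N$. In both regions (iii) follows.
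\end{proof}

\section{Finite lifespan}\label{secboot}

Assume \eqref{H1} and \eqref{H2}. Put $b=u+\na c$, so that $b\cdot\nu=0$ and $\na\cdot b=q_\rho-\rho$. We write $\rho=f+g$, where
\begin{equation}\label{fg}
\pa_tg+\na\cdot(bg)=\Delta g-\rho g,\qquad\pa_tf+\na\cdot(bf)=\Delta f+\rho g,
\end{equation}
with Neumann conditions and data $g_0,f_0$. The first equation reads $\pa_tg+b\cdot\na g+q_\rho g=\Delta g$, and $q_\rho\ge0$. The maximum principle gives $0\le g\le M$, and then $f\ge0$. By conservation of the total mass and \eqref{ell},
\begin{equation}\label{gbounds}
\|g\|_p\le M\ \ (1\le p\le\infty),\qquad\|\na c_g\|_\infty\le C,\qquad m\le\int f(t)\le m+M^2t.
\end{equation}
Define
\[
E(t)=\|\na c_f(t)\|_2^2,\qquad I(t)=2\int\varphi_Rf(t),\qquad\eta(t)=\int_{\Omega\setminus B_{R/2}}f(t),
\]
and the reference values
\[
E_0=\frac{3m^2}{10\pi a},\qquad I_0=\frac35ma^2,\qquad T=\frac{7a^3}{m-20\pi a}.
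\]
By \eqref{phiR}, $I(0)\le I_0$. Since $Ka\le m\le M$ and $K>20\pi$,
\begin{equation}\label{scales}
T\lesssim a^2,\qquad E_0T\simeq I_0\gtrsim a^3,\qquad a\lesssim m\lesssim E_0,\qquad T+R^2+\frac{m^2}{r_1}=o(1)E_0 .
\end{equation}
In particular $m^2=o(1)E_0$, and $\int f(t)\le2m$ for $t\le T$ when $a$ is small.

\begin{proposition}[Bootstrap]\label{boot}
Let $0<\delta\le1/100$, and let $a$ be small in terms of $\Omega,K,M,\delta$. If $t_1\le\min\{T,T^*\}$ and $I\le2I_0$ on $[0,t_1)$, then
\begin{equation}\label{key}
I(t)+(1-\delta)\int_0^tE\le\Big(1+\frac\delta2\Big)I_0+6mt,\qquad0\le t<t_1 .
\end{equation}
\end{proposition}

\subsection{A priori estimates}
The next two lemmas hold for $t<\min\{T,T^*\}$ and small $a$.

\begin{lemma}[Energy estimate of the flow]\label{lemflow}
The difference $v=u-\bar u$ satisfies
\[
\|v(t)\|_2^2+\int_0^t\!\!\int f|u|\le C\Big(I_0+\int_0^tE\Big).
\]
\end{lemma}

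\begin{proof}
For small $a$, the solution $\bar u$ exists on $[0,T]$ and $\|\bar u\|_\infty\le C$. We apply \eqref{dual} with $\psi=|v|$, and Poincar\'e's inequality if $\Omega$ is bounded, to get
\begin{equation}\label{fv}
\int f|v|\le(\sqrt E+Cm)\|\na v\|_2 .
\end{equation}
Next,
\[
\frac12\frac d{dt}\|v\|_2^2+\|\na v\|_2^2=\int(v\cdot\na v)\cdot\bar u+\int(f+g)\na\Phi\cdot v .
\]
By \eqref{gbounds}, \eqref{fv} and Young's inequality,
\[
\frac d{dt}\|v\|_2^2+\|\na v\|_2^2\le C(E+m^2+T)+\frac CT\|v\|_2^2 .
\]
As $v(0)=0$, Gronwall's lemma and \eqref{scales} bound $\|v(t)\|_2^2+\int_0^t\|\na v\|_2^2$ by $C(I_0+\int_0^tE)$. Finally, $\int f|u|\le C(m+m^2+E+\|\na v\|_2^2)$ by \eqref{fv}.
\end{proof}

\begin{lemma}[Logarithmic estimate]\label{lemlog}
Let $\ell=\theta^{1/2}m/a^3$ and $w=\log(1+f/\ell)$. Then
\[
\int_0^t\!\!\int fw\le\int_0^tE+C\theta^{-1/2}I_0 .
\]
\end{lemma}

\begin{proof}
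Since $w\le f/\ell$ and $w^2\le f/\ell$,
\begin{equation}\label{wsmall}
\|w\|_1+\|w\|_2^2\le4\theta^{-1/2}a^3 .
\end{equation}
Let $L(f)=\int_0^fs(\ell+s)^{-2}\,ds$, so that $0\le L(f)\le w$. Divide the equation for $f$ by $\ell+f$ and integrate. This gives
\[
\frac d{dt}\int w=\|\na w\|_2^2+\int L(f)\,\na\cdot b+\int\frac{\rho g}{\ell+f}\ge\|\na w\|_2^2-\int fw-M\int w,
\]
where we used $\na\cdot b\ge-\rho$. The velocity has disappeared. On the other hand, \eqref{dual} gives
\[
2\int fw\le E+\|\na w\|_2^2+Cm\|w\|_2 .
\]
Combining the two inequalities,
\[
\int fw\le E+\frac d{dt}\int w+M\int w+Cm\|w\|_2 .
\]
We integrate in time and use \eqref{wsmall}, together with $a^3+mT\lesssim I_0$.
\end{proof}

\subsection{The virial inequality}

\begin{proof}[Proof of Proposition \ref{boot}]
On $[0,t_1)$, \eqref{phiR} gives
\begin{equation}\label{eta}
\eta\le\frac{8I_0}{R^2}\le5ma^{4/5},\qquad\text{hence}\qquad\eta=o(1)E_0,\qquad C_\theta\eta^3\le C_\theta I_0\Big(\frac{I_0}{R^3}\Big)^2=o(1)I_0 .
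\end{equation}
Fix $t\in(0,t_1)$, and let $\varphi$ be the weight that Proposition \ref{propweight} assigns to $f(t)$. Apply property (i) with $\tilde f=f(t')$ and let $t'\downarrow t$. By \eqref{fg}, the upper right Dini derivative of $\calJ(f(\cdot))$ at $t$ satisfies
\[
D^+\calJ(f)\le\int f\Delta\varphi+\int f\na c_f\cdot\na\varphi+\int f(\na c_g+u)\cdot\na\varphi+\int\rho g\varphi .
\]
By property (ii), \eqref{gbounds}, \eqref{scales} and \eqref{eta}, the first, third and fourth terms add up to at most
\[
3m+CT+C\eta+CRm+CR\int f|u|+CR^2\le3m+o(1)E_0+CR\int f|u| .
\]
For the second term we use \eqref{stress}. We apply (iii) outside $\Gamma(f)$ and (ii) on $\Gamma(f)$:
\[
\int f\na c_f\cdot\na\varphi\le-\Big(\frac12-C\theta\Big)E+C\int_{\Gamma(f)}|\na c_f|^2+CR(E+m^2).
\]
With $\ell$ and $w$ as in Lemma \ref{lemlog}, Lemma \ref{lemgood} gives
\[
\int_{\Gamma(f)}|\na c_f|^2\le C\theta\int fw+\big(C\theta^{1/6}+o(1)\big)E_0 .
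\]
Hence, for $a$ small in terms of $\theta$,
\[
D^+\calJ(f)\le3m-\Big(\frac12-C\theta\Big)E+C\theta\int fw+C\theta^{1/6}E_0+CR\int f|u| .
\]
Both $\calJ(f(t))$ and the right side are continuous in $t$, so this inequality can be integrated. Lemmas \ref{lemflow} and \ref{lemlog} and $E_0T\simeq I_0$ yield
\[
\calJ(f(t))+\Big(\frac12-C\theta\Big)\int_0^tE\le\calJ(f_0)+3mt+C\theta^{1/6}I_0 .
\]
Finally, $2\calJ(f_0)\le I_0$, and $2\calJ(f(t))\ge I(t)-o(1)I_0$ by \eqref{eta}. Since $C$ does not depend on $\theta$, we obtain \eqref{key} by choosing first $\theta$ and then $a$ small.
\end{proof}

\subsection{Proof of \eqref{time}}\label{secend}
Let $\delta=(1-20\pi/K)/100$. Let $t_1\le\min\{T,T^*\}$ be maximal such that $I\le(1+\delta)I_0$ on $[0,t_1)$. By continuity, $t_1>0$.

\step{Lower bound for $E$.}
The Newtonian potential $p_a$ of the uniform unit mass on $B_a$ equals $(3a^2-|x|^2)/(8\pi a^3)$ in $B_a$ and $1/(4\pi|x|)$ outside. When $R^2\ge3a^2$, it satisfies
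\[
p_a\ge\frac{3a^2-\min\{|x|^2,R^2\}}{8\pi a^3},\qquad\int_{\RR^3}|\na p_a|^2=\frac3{10\pi a}.
\]
If $\Omega$ is bounded, then also $\|p_a\|_2\le C$; otherwise $q_f=0$. So on $[0,t_1)$, \eqref{phiR} and \eqref{dual} give
\[
\frac{3m}{10\pi a}\Big(1-\frac\delta4\Big)\le\int fp_a\le\Big(\frac{3E}{10\pi a}\Big)^{1/2}+Cm .
\]
Therefore $E\ge(1-\delta)E_0$ for small $a$.

\step{Conclusion.}
Since $6m/E_0=20\pi a/m\le20\pi/K$, we have $E_0-6m\ge100\delta E_0$. Also $(E_0-6m)T=\frac7{2\pi}I_0$. Thus \eqref{key} implies
\[
I(t)\le\Big(1+\frac\delta2\Big)I_0-0.98\,(E_0-6m)t=\Big(1+\frac\delta2-0.98\cdot\frac7{2\pi}\cdot\frac tT\Big)I_0\qquad\text{on }[0,t_1).
\]
This improves the bootstrap assumption, so $t_1=\min\{T,T^*\}$. The right side is negative for $t$ near $T$, whereas $I\ge0$. Hence $T^*<T$, which proves \eqref{time}.

We also record what \eqref{key}, \eqref{eta} and Lemma \ref{lemflow} give on the whole interval $[0,T^*)$:
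\begin{equation}\label{record}
T^*+\sup_t\|v\|_2^2+\int_0^{T^*}\Big(E+\int f|u|\Big)dt\le Ca^2,\qquad\sup_t\eta\le Ca^{4/5}.
\end{equation}

\section{Blowup of the density}\label{secdens}

It remains to exclude that the fluid becomes singular while $\rho$ stays bounded. The bounds \eqref{record} are supercritical for the Navier-Stokes equations, so we first derive a critical one. Let $f_1=f\mathbf 1_{B_{R/2}}$, and let $\varrho_r$ be the normalized indicator function of $B_{r/2}$.

\begin{lemma}[Interaction Morawetz estimate]\label{lemMor}
There is a function $\calT(t)\ge0$ such that
\[
\int_0^{T^*}(\calT+1)\,dt\le CR,\qquad\|f_1*\varrho_r\|_3^3\le Cr^{-4}(\calT+1)\quad\text{for }0<r\le R/4 .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff at scale $R$, equal to $1$ on $B_R$ and supported in $B_{2R}$. Put $F=\chi f$, $h=|\cdot|*F$ and $\varphi=\chi h$. On $B_{2R}$ we have $0\le h\le CR$ and $|\na h|\le C$. Hence $|\na\varphi|\le C$ and $D^2\varphi=\chi D^2h+O(1/R)$.

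For $z\ne0$, a direct computation gives $D^2|z|:S(\xi)=-(z\cdot\xi)^2/|z|^3$. Therefore
\[
\int\chi D^2h:S(\na c_f)=-\calT,\qquad\calT:=\iint\chi(x)F(y)\frac{\big((x-y)\cdot\na c_f(x)\big)^2}{|x-y|^3}\,dx\,dy .
\]
Moreover $\Delta h=8\pi p$, where $p$ is the Newtonian potential of $F$. By \eqref{dual},
\[
\|\na p\|_{L^2(\RR^3)}^2=\int Fp\le\int fp\le\sqrt E\,\|\na p\|_{L^2(\RR^3)}+C,
\]
so $\int F\Delta h\le C(E+1)$. Now \eqref{fg} and \eqref{stress} yield
\[
\frac12\frac d{dt}\int Fh=\int\varphi\,\pa_tf\le-\calT+\frac CR(E+1)+C\int f|u| .
\]
Since $0\le\int Fh\le CR$ and $a^2/R\le R$, the first claim follows from \eqref{record}.

For $y\in B_{R/2}$ and $s\le R/2$, let $\mu(y,s)=\int_{B(y,s)}f$. We have $f=q_f-\Delta c_f$, so the divergence theorem and \eqref{ell} give
\[
\mu(y,s)^2\le Cs^2\int_{\pa B(y,s)}\frac{\big((x-y)\cdot\na c_f\big)^2}{|x-y|^2}\,dS(x)+Cs^3 .
\]
Multiply by $s^{-3}f_1(y)$, and integrate over $s\in(r,2r)$ and over $y$. As $\mu$ increases with $s$, we find $\int f_1(y)\mu(y,r)^2\,dy\le Cr^2(\calT+1)$. Finally,
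\[
\|f_1*\varrho_r\|_3^3=\int f_1\cdot\big(\varrho_r*(f_1*\varrho_r)^2\big)\le Cr^{-6}\int f_1(y)\mu(y,r)^2\,dy .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
\step{Step 1. Critical bound for the flow.}
We use the following splitting principle. Suppose that for all $\sigma>0$,
\begin{equation}\label{split}
\int_0^{\min\{\sigma,t\}}\|Y(s)\|_2\,ds\le\alpha_1\sigma^{1/4},\qquad\int_{\min\{\sigma,t\}}^t\|Y(s)\|_6\,ds\le\alpha_2\sigma^{-1/4}.
\end{equation}
Then $\|\int_0^tY\|_{L^{3,\infty}}\le C\sqrt{\alpha_1\alpha_2}$. Indeed, the set where $|\int_0^tY|>\lambda$ has measure at most $C(\alpha_1^2\sigma^{1/2}\lambda^{-2}+\alpha_2^6\sigma^{-3/2}\lambda^{-6})$, and we optimize in $\sigma$.

Let $X(t)=\sup_{t'\le t}\|v(t')\|_{L^{3,\infty}}$. Duhamel's formula reads
\[
v(t)=\int_0^te^{-sA}\PP\Big[\rho\na\Phi-\na\cdot(v\otimes v+v\otimes\bar u+\bar u\otimes v)\Big](t-s)\,ds .
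\]
We estimate its terms with \eqref{stokes} and \eqref{record}.
\begin{itemize}
\item The term $g\na\Phi$ and the terms containing $\bar u$ contribute at most $Ca$ in $L^3$. Here we use $\|g\|_3\le M$ and $\|v\otimes\bar u\|_2\le Ca$.
\item The term $(f-f_1)\na\Phi$ has $L^1$ norm at most $Ca^{4/5}$. So \eqref{split} holds with $\alpha_1=\alpha_2=Ca^{4/5}$.
\item The tensor $v\otimes v$ has $L^{3/2,\infty}$ norm at most $CX^2$. So \eqref{split} holds with $\alpha_1=\alpha_2=CX^2$.
\end{itemize}
The remaining force is $F_1=f_1\na\Phi$. Its $L^1$ bound gives $\alpha_1=C$. To find $\alpha_2$, let $\lambda=R^{1/7}$ and $r=\lambda\sqrt s$, so that $r\le R/4$. We have $\delta_0-\varrho_r=\na\cdot h_r$, where
\[
h_r=\frac x{4\pi}\big(|x|^{-3}-8r^{-3}\big)\mathbf 1_{B_{r/2}},\qquad\|h_r\|_1\le r .
\]
Thus $F_1-F_1*\varrho_r$ is the divergence of a tensor that is supported in $B_R$ and has $L^1$ norm at most $Cr$. By \eqref{stokes} and Lemma \ref{lemMor},
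\[
\|e^{-sA}\PP F_1(t-s)\|_6\le C\lambda s^{-5/4}+C\lambda^{-4/3}s^{-11/12}\big(\calT(t-s)+1\big)^{1/3}.
\]
H\"older's inequality in $s$ now gives \eqref{split} with $\alpha_2=C(\lambda+\lambda^{-4/3}R^{1/3})\le CR^{1/7}$.

Altogether $X\le Ca^{3/70}+CX^2$. Since $X$ is continuous and $X(0)=0$, we get $X\le Ca^{3/70}\le a^{1/30}$ for small $a$.

\step{Step 2. The density is unbounded.}
The H\"older and Sobolev inequalities in Lorentz spaces give
\[
\|v\cdot\na u\|_2\le CX\|\na u\|_{L^{6,2}}\le CX\|Au\|_2 .
\]
We test the fluid equation with $Au$ and use the smallness of $X$ to obtain
\[
\frac d{dt}\|\na u\|_2^2+\|Au\|_2^2\le C\|\na u\|_2^2+C\|\rho\|_2^2 .
\]
If $\rho$ were bounded on $[0,T^*)$, then $u$ would be bounded in $H^1$, contradicting \eqref{crit}. So $\rho$ is unbounded.

Finally, $\pa_t\rho+b\cdot\na\rho-\Delta\rho\le\rho^2$. If $\|\rho(t)\|_\infty<1/(T^*-t)$ at some time, comparison with the equation $z'=z^2$ would bound $\rho$ up to $T^*$. This proves \eqref{nature}.
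\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{main} with $f_0=\rho_0\mathbf 1_{B(x_0,r)}$, $a=\sqrt{5/3}\,r$ and $K=77$. The right side of \eqref{time} is at most $16r^3/(18r)<r^2$.

For (2), fix admissible data, a point $x_0\in\Omega$, and $0\le h\in C_0^\infty(B_1)$ with $\int h=101$. Add $r^{-2}h((x-x_0)/r)$ to the density. This perturbation has $L^p$ norm $O(r^{3/p-2})$, which tends to zero for $p<3/2$. For a fixed large $M$ and all small $r$, the new data satisfy the hypotheses of (1) with strict inequalities. These are open conditions in $(L^1\cap L^\infty)\times H^2$.
\end{proof}

\section{The self-similar regime}\label{secSS}

We prove \eqref{SSrho}, using the variables of \cite{LZ1}. Let $\Lambda=2+y\cdot\na$, and
\[
\calL\ep=-\Delta\ep+\tfrac12\Lambda\ep-\na\cdot(\ep\na\Delta^{-1}Q)-\na\cdot(Q\na\Delta^{-1}\ep),\qquad\calA=-\Delta+\tfrac12(1+y\cdot\na).
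\]
We quote the following from \cite[Proposition 2.7]{LZ1} and \cite[Theorem 1.2]{LZ2}. The operator $-\calL$ generates a semigroup on $H^{k-1}$. It commutes with a bounded projection $P_u$ onto the span of $\Lambda Q$ and the $\pa_jQ$, which are eigenfunctions of $\calL$ with eigenvalues $-1$ and $-\frac12$. With $P_s=1-P_u$, there is $\beta_0>0$ such that $\|e^{-\tau\calL}P_s\|_{H^{k-1}\to H^{k-1}}\le Ce^{-\beta_0\tau}$.

\step{Linear estimates.}
Let $Y=\dot H^1\cap\dot H^k$. The semigroups generated by $\Delta-\frac12\Lambda$ and $-\calA$ are rescaled heat flows, and the other terms of $\calL$ map $H^k$ to $H^{k-1}$. Duhamel's formula on a unit time interval, combined with the decay above, therefore gives
\begin{gather*}
\|e^{-\tau\calL}P_s\|_{H^k\to H^k}\le Ce^{-\beta_0\tau},\qquad\|e^{-\tau\calL}P_s\|_{H^{k-1}\to H^k}\le C(1+\tau^{-1/2})e^{-\beta_0\tau},\\
\|e^{-\tau\calA}\|_{Y\to Y}\le Ce^{-\tau/4},\qquad\|e^{-\tau\calA}\|_{H^{k-1}\to Y}\le C(1+\tau^{-1/2})e^{-\tau/4}.
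\end{gather*}
Fix $0<\beta<\min\{\beta_0,\frac14\}$.

\step{Renormalization.}
For small $p=(\lambda-1,z)\in\RR\times\RR^3$, set
\[
T=\lambda^2\mu_0^2,\qquad x_*=\mu_0z,\qquad\mu=\sqrt{T-t}=\sqrt T\,e^{-\tau/2},\qquad y=\frac{x-x_*}\mu .
\]
Write $\rho=\mu^{-2}(Q+\ep)(\tau,y)$ and $u=\mu^{-1}U(\tau,y)$. Then $\pa_\tau\ep+\calL\ep=\calN$ and $\pa_\tau U+\calA U=\calR$, where
\[
\calN=\na\cdot(\ep\na\Delta^{-1}\ep)-U\cdot\na(Q+\ep),\qquad\calR=-\PP\big(U\cdot\na U+\mu(Q+\ep)e_3\big).
\]
The initial values $\ep^p,U^p$ are continuous in $p$, and satisfy $\|U^p\|_Y\le C\delta$ and
\[
\ep^p=\lambda^2(Q+\ep_0)(z+\lambda\,\cdot)-Q=(\lambda-1)\Lambda Q+z\cdot\na Q+O_{H^k}(\delta+|p|^2).
\]
Elements of $Y$ are multipliers on $H^j$ for $0\le j\le k$, and $\na\Delta^{-1}$ maps $H^k$ to $Y$. Hence
\begin{align*}
\|\calN\|_{H^{k-1}}&\le C\|\ep\|_{H^k}^2+C\|U\|_Y(1+\|\ep\|_{H^k}),\\
\|\calR\|_{H^{k-1}}&\le C\|U\|_Y^2+C\delta e^{-\tau/2}(1+\|\ep\|_{H^k}),
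\end{align*}
with the corresponding bounds for differences.

\step{Fixed point.}
Consider the system
\begin{align*}
\ep(\tau)&=e^{-\tau\calL}P_s\ep^p+\int_0^\tau e^{-(\tau-\sigma)\calL}P_s\calN\,d\sigma-\int_\tau^\infty e^{(\sigma-\tau)\calL}P_u\calN\,d\sigma,\\
U(\tau)&=e^{-\tau\calA}U^p+\int_0^\tau e^{-(\tau-\sigma)\calA}\calR\,d\sigma,
\end{align*}
in the norm $\sup_\tau e^{\beta\tau}(\|\ep\|_{H^k}+B\|U\|_Y)$. We first choose $B$ large, to absorb the linear term $U\cdot\na Q$, and then take $\delta$ and $|p|$ small. The right side is then a contraction on a ball of radius $C(\delta+|p|^2)$, and its fixed point is continuous in $p$.

This solution has $\ep(0)=\ep^p$ exactly when $P_u\ep^p+\int_0^\infty e^{\sigma\calL}P_u\calN\,d\sigma=0$. In the basis $\Lambda Q,\pa_jQ$, this equation has the form $p=\Xi(p)$, where $\Xi$ is continuous and $|\Xi(p)|\le C(\delta+|p|^2)$. Brouwer's theorem gives a solution with $|p|\le2C\delta$. By uniqueness and the continuation criterion in \cite[Theorem A.1]{LZ1}, we have found the solution of \eqref{KSNS} on $[0,T)$. It satisfies
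\begin{equation}\label{decay}
\|\ep\|_{H^k}+\|U\|_Y\le C\delta\big((T-t)/T\big)^\beta,
\end{equation}
which proves \eqref{SSrho}. \qed

\appendix

\section{Local wellposedness}\label{appA}

For $0<s\le1$, $1\le p\le q<\infty$ and $q>1$,
\begin{equation}\label{stokes}
\|e^{-sA}\PP h\|_q\le Cs^{-\frac32(\frac1p-\frac1q)}\|h\|_p,\qquad\|e^{-sA}\PP\na\cdot H\|_q\le Cs^{-\frac12-\frac32(\frac1p-\frac1q)}\|H\|_p .
\end{equation}
These follow from the analyticity of the Stokes semigroup in $L^r$ for $1<r<\infty$ \cite{Gi}, the Gagliardo-Nirenberg inequality, and duality. If $1<p<q$, real interpolation allows $L^p$ to be replaced by $L^{p,\infty}$.

By \eqref{ell}, $\|\na c\|_\infty\le C\|\rho\|_{L^1\cap L^\infty}$. For $s\le1$, both $e^{s\Delta}\na\cdot:L^6\to L^\infty$ and $e^{-sA}\PP:L^{3/2}\to H^1$ have norm $O(s^{-3/4})$. The usual contraction argument thus gives, for admissible data, a unique solution
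\[
(\rho,u)\in C\big([0,T^*);(L^1\cap L^\infty)\times H^1\big),
\]
with a local existence time depending only on these norms. Consequently,
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\limsup_{t\to T^*}\big(\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\big)=\infty .
\end{equation}
The solution is smooth for $t>0$, and $\rho$ is nonnegative with constant mass. The solutions of the linear problems \eqref{fg} are also smooth for $t>0$, and belong to $C([0,T^*);L^p)$ for $1\le p<\infty$.

\section{Behavior of the flow in the self-similar regime}\label{appB}

We prove \eqref{SSu}. Take $x_*=0$ and $t\ge T/2$, and let constants depend on the solution. Let $\bar Q(s)=(T-s)^{-1}Q(\cdot/\sqrt{T-s})$. By \eqref{decay},
\[
\|\rho(s)-\bar Q(s)\|_2+\|\na u(s)\|_2\le C(T-s)^{\beta-1/4},\qquad\|u(s)\|_\infty\le C(T-s)^{-1/2}.
\]
Put $u^Q=-\int_0^te^{(t-s)\Delta}\PP(\bar Q(s)e_3)\,ds$. Duhamel's formula and $\|e^{s\Delta}\|_{L^2\to L^\infty}\le Cs^{-3/4}$ give
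\begin{equation}\label{uQ}
\|u(t)-u^Q(t)\|_\infty\le C+C\int_0^t(t-s)^{-3/4}(T-s)^{\beta-1/4}\|u(s)\|_\infty\,ds .
\end{equation}

\step{The main term.}
From $Q=4(2+|y|^2)^{-1}+16(2+|y|^2)^{-2}$ we obtain
\[
\hat Q(\xi)=8\pi^2|\xi|^{-1}j(|\xi|^2),\qquad j(\sigma)=(1+\sqrt{2\sigma})e^{-\sqrt{2\sigma}}.
\]
With $\mu=\sqrt{T-t}$, Fourier inversion in polar coordinates gives
\[
u^Q(t,x)=-\frac1\pi\int_0^\infty J(t,r)\,k(rx)\,\frac{dr}r,
\]
where
\[
J(t,r)=\int_0^{tr^2}e^{-\sigma}j(\sigma+\mu^2r^2)\,d\sigma,\qquad k(x)=\int_{\mathbb S^2}e^{ix\cdot\omega}(e_3-\omega_3\omega)\,d\omega .
\]
The substitution $\sigma=s^2/2$ and an integration by parts show that $\int_0^\infty e^{-\sigma}j(\sigma)\,d\sigma=J_0$. The function $j$ is decreasing and $1$-Lipschitz, with $j(0)=1$. Hence
\[
0\le J\le\min\{Tr^2,j(\mu^2r^2)\},\qquad|J-J_0|\le e^{-tr^2}+\mu^2r^2 .
\]
So $J$ may be replaced by $J_0\mathbf 1_{[1,1/\mu]}(r)$, at the cost of a bounded error. Moreover, $k(x)=\frac{8\pi}3e_3+O(|x|)$ near the origin and $k(x)=O(1/|x|)$ at infinity. It follows that
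\[
u^Q(t,x)=-\frac83J_0\log_+\Big(\frac1{|x|+\mu}\Big)e_3+O(1).
\]

\step{The remainder.}
Suppose that $\|u(s)\|_\infty\le C(T-s)^{-\gamma}$ with $\gamma>\beta/2$. Then \eqref{uQ} and the logarithmic bound on $u^Q$ give the same estimate with $\gamma-\beta/2$ in place of $\gamma$. Starting from $\gamma=1/2$, we reach $\gamma\le\beta/2$ in finitely many steps. The right side of \eqref{uQ} is then bounded, and \eqref{SSu} follows. \qed

\end{document}
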